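# Nonvanishing boundary conditions for the mKdV hierarchy of a simple Lie algebra and its regular solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mKdV hierarchy of an arbitrary simple Lie algebra is dressed around a constant vacuum. Deformed vertex operators give explicit $N$-soliton solutions of all its positive flows. For a real regular vacuum we determine which real soliton data give solutions without poles. There is exactly one family of regular solitons for each node of the Dynkin diagram, and any number of them can be superposed with each other and with regular kinks. Regularity at one instant implies regularity for all times of the hierarchy. Every solution containing a breather is singular at every instant.

## 1. Introduction

The defocusing mKdV equation $4v_t=v_{xxx}-6v^2v_x$ has no regular solitons that decay at infinity. They appear over a constant background $v\to\mu\ne0$, where $v-\mu$ obeys the Gardner equation in a moving frame. Gomes, França and Zimerman [1], following [2], built this background into a vertex operator of $\widehat{sl}_2$. They obtained $N$-soliton solutions of the whole hierarchy, among them dark and table-top solitons, kinks, breathers and wobbles.

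Drinfeld and Sokolov [3] attached an mKdV hierarchy to every simple Lie algebra $\mathfrak g$, and a general scheme for dressing its vacua is given in [4]. Nonzero vacua for $sl_{r+1}$ are studied in [5], and higher-grade versions of the $sl_2$ construction in [6]. Solitons with nonzero asymptotics were obtained by commutation methods for $sl_2$ in [7] and for $sl_{r+1}$ in [8]. Deformed vertex operators of types A, D and E also arise in singularity theory, where they are defined by period integrals [9, 10].

Less is known about which solutions are free of poles. For $sl_2$ this follows from the spectral theory of the Schrödinger operator [7]. The closest result in higher rank is due to Huang, Kodama and Li [11]. They classify the regular KP solitons under the Gelfand–Dickey reductions, that is, for the unmodified hierarchy of type A, using the totally nonnegative Grassmannian. We know of no regularity criterion for the modified hierarchies of the other Lie types.

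Here we extend the solutions of [1] to every simple $\mathfrak g$ (theorem 1) and give a necessary and sufficient condition for their regularity (theorem 2). In rank $r$ the field is built from $r+1$ tau functions, which outside type A are not all of Hirota form, and no self-adjoint Lax operator is available. We use instead the identity

$$\tfrac12(v,v)=\tfrac12(\mu,\mu)-\partial_x^2\ln(\tau_0\tau_1\cdots\tau_r).\tag{1}$$

For real $v$ its left side is nonnegative. This makes regularity an open and closed condition, which can then be decided by deformation.

Several tools are borrowed. Rational dressing goes back to [12], and nilpotent dressing factors appear in [13]. The role of the highest power of a vertex operator is known from affine Toda theory [14]. The change of vacuum in section 5.2 is the reproduction procedure of [15]. The appendix uses a linearity property of the discriminant due to Saito, who also studied its real points [16].

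Section 2 sets up the hierarchy and section 3 introduces the vertex operators. Section 4 constructs the solutions. Section 5 classifies the regular ones and gives examples, and section 6 contains concluding remarks.

## 2. The mKdV hierarchy with a constant vacuum

Until section 5.6, $\mathfrak g$ is simply laced, of rank $r$ and Coxeter number $h$, and $G$ is its simply connected group. We use Chevalley generators $e_i,f_i$ and the standard subalgebras and subgroups $\mathfrak h,\mathfrak b_\pm,B_\pm,N_\pm$. "Real" refers to the split real form. The invariant form has $(\alpha,\alpha)=2$ and identifies $\mathfrak h$ with its dual.

Write the highest root as $\theta=\sum_{j\ge1}a_j\alpha_j$ and put $a_0=1$, so that $\sum_{j\geq0}a_j=h$. For the fundamental weights $\omega_j$ put $\rho=\sum\omega_j$ and $\Delta_j(g)=\langle\omega_j|g|\omega_j\rangle$. Let $e=\sum e_i$, and let $f$ be a real root vector for $-\theta$. Then $N_-$ fixes $f$, and $[\mathfrak g,f]\subset\mathfrak b_-$. A root vector $Y$ of any Cartan subalgebra satisfies

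$$[Y,[Y,Z]]=-2(Y,Z)Y,\qquad Z\in\mathfrak g.\tag{2}$$

We need the following classical facts [17].

- **(K1)** Elements of $e+\mathfrak b_-$ are regular. Two of them with the same invariants are conjugate by a unique element of $N_-$, which depends polynomially on them. The element $e+f$ is semisimple.
- **(K2)** The gradients $\nabla I_1,\dots,\nabla I_r$ of the basic invariants at a regular element form a basis of its centralizer. Their Gram determinant is a nonzero multiple of the discriminant, the product of all roots.
- **(K3)** The centralizer in $G$ of a regular element of $\mathfrak b_+$ lies in $B_+$. The only Borel subalgebra containing $e$ is $\mathfrak b_+$.

**Lemma 1.** *Let $u$ be the highest weight vector of a finite-dimensional irreducible module, and let $w\in\mathbb C^*G\cdot u$ be an eigenvector of an element of $e+\mathfrak b_-$. Then $w$ has a nonzero component along $u$.*

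*Proof.* The component $w'$ of $w$ of highest principal degree is killed by $e$. Its line is a limit of lines in the closed orbit $G\cdot\mathbb Cu$, so its stabilizer is a parabolic subalgebra containing $e$. By (K3) this stabilizer contains $\mathfrak b_+$, whence $w'\in\mathbb Cu$. ∎

Give the loop algebra the principal gradation, $\deg e_i=1$ and $\deg z=h$. The Lax operator is $\partial_x+\Lambda+v$, with $\Lambda=e+zf$ and $v\in\mathfrak h$. At a constant vacuum $v=\mu$ its matrix is

$$\Omega(z)=e+\mu+zf.\tag{3}$$

Let $\mathfrak t(z)$ be the centralizer of $\Omega(z)$ in $\mathfrak g$. Let $\mathcal A$ be the abelian algebra spanned by the $z^m\nabla I_a(\Omega(z))$, $m\ge0$.

Denote by $\mathfrak s$ the abelian centralizer of $\Lambda$ in $\mathfrak g((z^{-1}))$. By [3], there is a gauge transformation $U(v)$ that takes the Lax operator into $\partial_x+\mathfrak s$. It is the exponential of a series of negative degree whose coefficients are differential polynomials in $v$. Any other exponential of negative degree with this property differs from $U(v)$ by a right factor in $\exp\mathfrak s$. The flow of $H\in\mathcal A$ is

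$$\Big[\partial_x+\Lambda+v,\ \partial_t+\big(\mathrm{Ad}(U(v)U(\mu)^{-1})H\big)_{\ge0}\Big]=0.\tag{4}$$

Since $\mathrm{Ad}(U(\mu)^{-1})H\in\mathfrak s$, these are the usual mKdV flows up to a triangular change of times. Written for $v-\mu$, they form the Gardner hierarchy of $\mathfrak g$. For $sl_2$, the choice $H=(z+\mu^2)\Omega$ gives the Gardner equation and $H=(z-\frac12\mu^2)\Omega$ gives mKdV.

For any finite set of flows $H_a$, the vacuum wave function is $\Psi_0(z)=\exp(-x\Omega-\sum t_aH_a)$.

## 3. Vertex operator

Call $\lambda$ *exceptional* if $\Omega(\lambda)$ is not semisimple. There are at most $r$ such values (see the appendix). A soliton is labelled by a nonexceptional $\lambda\ne0$ and a root $\beta$ of the Cartan subalgebra $\mathfrak t(\lambda)$. By lemma 1 in the adjoint representation, we can normalize its root vector $E$ by

$$(f,E)=-\kappa,\qquad \kappa=\beta(\Omega(\lambda))\neq0.\tag{5}$$

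Suppose that $R(z)\in G$ is holomorphic near $\lambda$ and commutes with $\Omega(z)$, so that $\mathrm{Ad}R(\lambda)E=\chi E$ for some $\chi\neq0$. Differentiate $\mathrm{Ad}(R^{-1})\Omega=\Omega$ in $z$ and pair with $E$. At $z=\lambda$ this gives

$$(R^{-1}R_z,E)=1-\chi,\qquad\text{and infinitesimally}\qquad (H_z,E)=-\beta(H).\tag{6}$$

In the affine algebra, with central element $\hat c$, define

$$V=\hat c-\sum_{n\in\mathbb Z}\lambda^{-n-1}E^{(n)}.\tag{7}$$

By (6), $[H,V]=\beta(H(\lambda))V$ for all $H\in\mathcal A$. For $sl_2$ this is a multiple of the vertex operator of [1]. The eigenvalues give the space-time dependence

$$X=c\,\exp\Big(-\kappa x-\sum\beta(H_a(\lambda))\,t_a\Big),\tag{8}$$

where $c$ is a constant.

The series in (7) is the difference of the two expansions of $E/(z-\lambda)$. We therefore work with rational loops, which avoids formal products of vertex operators.

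Put $u=z-\lambda$. From (2) and (5), $\mathrm{Ad}(\exp(E/u))\Omega=\Omega+[E,f]$. By (K1) there is $\nu\in N_-$ such that

$$D(z)=\nu\exp(E/u)\quad\text{commutes with }\Omega(z).\tag{9}$$

In particular $D(0)\in B_+$, by (K3).

The vector $E^-=-\mathrm{Ad}(\nu)E$ is the normalized root vector of $-\beta$. Indeed, for $H\in\mathcal A$ the value of $\mathrm{Ad}(\nu^{-1})H=\mathrm{Ad}(\exp(E/u))H$ at $\lambda$ is $H+[E,H_z]$ modulo $E$. By (2) and (6), its bracket with $E$ is $-\beta(H)E$. From the definitions,

$$\exp(sE/u)=\nu^{-1}\exp\big((1-s)E^-/u\big)D(z).\tag{10}$$

Setting $s=0$ shows that $D^{-1}$ is the loop (9) for the root $-\beta$.

For two labels with $\lambda_n\ne\lambda_m$, the element $D_n(\lambda_m)$ multiplies $E_m$ by a nonzero number. By (6) this number is

$$A_{nm}=1+\frac{(E_n,E_m)}{(\lambda_n-\lambda_m)^2}.\tag{11}$$

## 4. Dressing the vacuum

**Lemma 2.** *Let $F$ be a root vector and let $R(z)\in G$ be holomorphic near $\lambda$. Suppose that $\sigma=1-(R^{-1}R_z,F)|_{z=\lambda}\ne0$, and put $Y=\sigma^{-1}\mathrm{Ad}R(\lambda)F$. Then $\exp(Y/u)R\exp(-F/u)$ is holomorphic at $\lambda$.*

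*Proof.* The condition $\sigma=0$ is a complex hypersurface, so $R$ can be joined to $1$ by a path on which $\sigma\ne0$. Let $\partial$ be the derivative along the path, and write $Q=-(\partial R)R^{-1}=Q_0+uQ_1+\cdots$. Since $\partial(R^{-1}R_z)=-R^{-1}Q_zR$, we have

$$\partial\ln\sigma=(Q_1,Y),\qquad\partial Y=[Y,Q_0]-(Q_1,Y)Y.\tag{12}$$

Put $W=\exp(Y/u)$. By (2), $\mathrm{Ad}(W)Q$ and $(\partial W)W^{-1}$ have the same polar part, namely $\partial Y/u-(Y,Q_0)Y/u^2$. Hence the product in the lemma has a holomorphic logarithmic derivative along the path. It equals $1$ at the start, so it stays holomorphic. ∎

Take $N$ labels with distinct $\lambda_n$. Starting from $\Theta_0=1$, define

$$\begin{aligned}\sigma_n&=1+X_n\big[1-(\Theta_{n-1}^{-1}\partial_z\Theta_{n-1},E_n)\big]_{z=\lambda_n},\\ Y_n&=\sigma_n^{-1}X_n\,\mathrm{Ad}\,\Theta_{n-1}(\lambda_n)E_n,\qquad \Theta_n=\exp\Big(\frac{Y_n}{z-\lambda_n}\Big)\Theta_{n-1}.\end{aligned}\tag{13}$$

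Write $\Theta=\Theta_N$. Kinks are included through an element $g\in G$. Put

$$\tau_0=\prod_n\sigma_n,\qquad\tau_j(X,g)=\tau_0^{a_j}\Delta_j(\Theta(0)g),\qquad v=\sum_{j=1}^r\alpha_j\,\partial_x\ln\frac{\tau_0^{a_j}}{\tau_j}.\tag{14}$$

In the formula for $v$, the $X_n$ evolve by (8) and $g$ is replaced by $\Psi_0(0)g$. The case $g=1$ gives pure solitons over $\mu$. The case $N=0$ will be called the *kink solution* of $g$.

Call the labels *admissible* if $\lambda_n=\lambda_m$ occurs, for $n\ne m$, only when $(\beta_n,\beta_m)=0$. At such coincidences the $\tau_j$ and $A_{nm}$ are defined by continuity, as justified below.

**Theorem 1.** *For any $\mu\in\mathfrak h$, any $g\in G$ and any admissible labels, the following hold.*

*(a) The field (14) solves the hierarchy (4).*

*(b) Each $\tau_j$, $0\le j\le r$, is independent of the order of the labels and is a polynomial of degree at most $a_j$ in each $X_n$. The coefficient of $X_n^{a_j}$ is the function $\tau_j$ of the other solitons, with $X_m$ replaced by $A_{nm}X_m$ and $g$ by $D_n(0)g$. All $A_{nm}$ are nonzero.*

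*(c) Identity (1) holds.*

By (b), for $g=1$ every node with $a_j=1$ has a tau function of Hirota form:

$$\tau_j=\sum_{S\subset\{1,\dots,N\}}\ \prod_{n\in S}b_{nj}X_n\prod_{n<m\in S}A_{nm},\qquad b_{n0}=1,\quad b_{nj}=1-\frac{(\omega_j,E_n)}{\lambda_n}.\tag{15}$$

*Proof.* Assume first that the $\lambda_n$ are distinct and that $c_n\neq-1$.

(a) Apply lemma 2 with $R=\Theta_{n-1}\Psi_0$ and $F_n=c_nE_n/(1+c_n)$. By (6), it gives $\sigma=\sigma_n/(1+c_n)$ and $Y=Y_n$. Therefore $\Theta\Psi_0\exp(-F_n/(z-\lambda_n))$ is holomorphic at $\lambda_n$ for each $n$. Since $F_n$ is constant, the logarithmic derivatives of $\Theta\Psi_0$ in $x$ and $t_a$ are polynomials in $z$. Expansion at $z=\infty$ gives

$$L:=-\partial_x(\Theta\Psi_0)(\Theta\Psi_0)^{-1}=\Omega+\Big[\sum Y_n,f\Big]\in zf+e+\mathfrak b_-.$$

Factor $M=\Theta(0)\Psi_0(0)g$ as $M=n_-^{-1}b$, with $n_-\in N_-$ and $b\in B_+$. After the gauge transformation by $n_-$, the Lax matrices take the values $-(\partial b)b^{-1}\in\mathfrak b_+$ at $z=0$. So they have nonnegative principal degree.

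The spatial one is therefore $\Lambda+v$, with $\omega_j(v)=-\partial_x\ln\Delta_j(M)$, which is (14). At infinity, $n_-\Theta$ is the exponential of a series of negative degree. So the temporal one is $(\mathrm{Ad}(n_-\Theta)H)_{\ge0}$, and $n_-\Theta\,U(\mu)$ differs from $U(v)$ by a right factor in $\exp\mathfrak s$. This is (4).

(b) By Liouville's theorem, the conditions at the $\lambda_n$ and $\Theta(\infty)=1$ determine $\Theta$. So $\Theta$ does not depend on the order of the labels. By (12), neither does $\partial_x\ln\tau_0=(f,\sum Y_n)$.

The ratio of the functions $\tau_0$ for two orders is thus a power series in $X$, with constant term $1$, that is killed by $\sum\kappa_nX_n\partial/\partial X_n$. Each $\kappa_n$ is a nonconstant function of $\lambda_n$, since it grows like $\lambda_n^{1/h}$. For generic $\lambda_n$ the $\kappa_n$ are therefore rationally independent, and the ratio is $1$. By continuity it is always $1$.

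Take soliton $n$ last. Then $\sigma_n$ and $\sigma_nY_n$ are of degree one in $X_n$, and $Y_n^{a_j+1}=0$ in the module of highest weight $\omega_j$. So $\tau_j$ is a polynomial of degree at most $a_j$ in $X_n$. A rational function that is polynomial in each variable is a polynomial.

Now take soliton $n$ first and let $X_n\to\infty$. Then $\Theta_1\to\nu_n^{-1}D_n$. Let tildes denote the quantities (13) for the other solitons, with parameters $A_{nm}X_m$. Substituting $\nu_n^{-1}\tilde\Theta D_n$ in (13) and using (6) gives, step by step, $\sigma_m=\tilde\sigma_m$ and $Y_m=\mathrm{Ad}(\nu_n^{-1})\tilde Y_m$. Hence $\Theta\to\nu_n^{-1}\tilde\Theta D_n$, which gives the leading coefficient.

(c) On matrices $L\in e+\mathfrak b_-$, the quantity $\mathcal U=\frac12(L,L)-\partial_x(\rho,L)$ is invariant under $N_-$ gauge transformations. Indeed, under $\delta L=[\phi,L]-\phi_x$ both $\frac12(L,L)$ and $\partial_x(\rho,L)$ change by $-(e,\phi_x)$.

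Step $n$ adds $[Y_n,f]$ to $L$. Put $y=(f,Y_n)=\partial_x\ln\sigma_n$. With $L$ the matrix before the step, (2) and (12) give

$$(L,[Y_n,f])=-y_x-y^2,\qquad\tfrac12([Y_n,f],[Y_n,f])=y^2,\qquad(\rho,[Y_n,f])=(h-1)y.$$

So the step changes $\mathcal U$ by $-hy_x$. Evaluating at $z=0$, we find

$$\tfrac12(v,v)-\partial_x(\rho,v)=\tfrac12(\mu,\mu)-h\,\partial_x^2\ln\tau_0.$$

Since $(\rho,v)=\partial_x\ln(\tau_0^{h-1}/\tau_1\cdots\tau_r)$, this is (1).

It remains to treat coincidences. Let $\lambda_2\to\lambda_1$ with orthogonal roots. In the limit $[E_1,E_2]=0$ and $(E_1,E_2)=0$. Moreover $\partial_\lambda E_2\in[\mathfrak g,E_2]$, so $(E_1,E_2)=O((\lambda_1-\lambda_2)^2)$. With these two solitons taken first, (2) shows that (13) is holomorphic across $\lambda_1=\lambda_2$ for small $X$.

The coefficients of the $\tau_j$ therefore extend holomorphically off a set of codimension two, and hence to all admissible labels. All identities among the $\tau_j$ persist by continuity, also at $c_n=-1$. Finally, $A_{12}^{-1}$ is the coefficient (11) for the roots $-\beta_1,\beta_2$. It also stays finite, so $A_{12}\ne0$. ∎

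## 5. Regular solutions

Now let $\mu$ be real and regular. By (K1), the matrices (3) for Weyl conjugate vacua are conjugate by a constant element of $N_-$, which can be absorbed into $g$. We may thus assume that $\alpha_i(\mu)>0$ for all $i$. Choose a real $n_0\in N_+$ with $\mathrm{Ad}(n_0)\mu=e+\mu$, and use it to identify $\mathfrak t(0)$ with $\mathfrak h$.

Admissible data are *real* if $g$ is real and the set of triples $(\lambda_n,E_n,c_n)$, $c_n\ne0$, is invariant under complex conjugation. For real $H_a$ and real times, $v$ is then real. Each triple is either real or belongs to a conjugate pair, which we call a *breather*.

**Theorem 2.** *The exceptional values, counted with multiplicity, are $r$ nonzero real numbers $\lambda_1^*,\dots,\lambda_r^*$, with opposite signs at adjacent nodes of the Dynkin diagram. They are numbered as follows: the simple root $\alpha_i$ continues from $\lambda=0$ as a real root with $\kappa\neq0$ along the open interval $J_i$ between $0$ and $\lambda_i^*$, and $\kappa\to0$ at $\lambda_i^*$.*

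*For real data the following are equivalent.*

*(i) The field $v$ has no pole on the real $x$ axis at one value of the times.*

*(ii) The field $v$ has no pole on the real $x$ axis at any value of the times.*

*(iii) There are no breathers. Each soliton has $c_n>0$ and, for some $i$, has $\lambda_n\in J_i$ and $\beta_n=\pm\alpha_i$. The kink solution of $g$ has no real pole at time zero.*

The proof occupies sections 5.1–5.5. It uses lemma 3 of the appendix, which describes the roots near the exceptional values.

### 5.1. Regularity is open and closed

Put $T=\tau_0\cdots\tau_r$. By (1), the poles of $v$ are exactly the zeros of $T$. For real $v$,

$$\partial_x^2\ln|T|\le C,\qquad C=\tfrac12(\mu,\mu).\tag{16}$$

This has the following consequence.

**(C)** *Suppose that functions $T_k$ without real zeros satisfy (16) with a common $C$, and converge pointwise to an analytic $T\not\equiv0$. Then $T$ has no real zero.*

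Indeed, (16) gives $T_k(x)^2\ge\exp(-Cs^2)\,|T_k(x-s)T_k(x+s)|$. Pass to the limit and choose $s$ with $T(x\pm s)\ne0$.

Next, *a breather has $\operatorname{Re}\kappa\ne0$, for any real $\mu$.* Suppose otherwise, and take this breather alone, with $g=1$ and small $|c|$. Then the $\tau_j(X,1)$ are positive and periodic in $x$, so $v-\mu$ has mean zero. Averaging (1) shows that $(v-\mu,v-\mu)$ also has mean zero. Hence $v\equiv\mu$ and $T$ is constant. But its factor $\tau_0=1+A_{12}|c|^2+c\exp(-\kappa x)+\bar c\exp(\kappa x)$ has complex zeros, a contradiction.

Fix the labels, and let $(X,gB_+)$ range over a compact space $\mathcal K$. This is the product of an $\mathbb{RP}^1$ for each real soliton, a $\mathbb{CP}^1$ for each breather, and the real flag manifold. In homogeneous coordinates, $T$ is a form of degree $h$ in each $X_n$, so its zero set $Z\subset\mathcal K$ is well defined and closed. The inequality $TT_{xx}-T_x^2\le CT^2$ extends to all of $\mathcal K$ by continuity.

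Let $\mathcal C$ be the identity component of the real centralizer of $e+\mu$. Let $\mathcal G$ be the product of $\mathcal C$, a group $\mathbb R_{>0}$ for each real soliton, and a group $\mathbb C^*$ for each breather. This connected abelian group acts on $\mathcal K$ and contains all the real flows.

As $x\to\pm\infty$, every $x$-orbit tends to a point with all $X_n\in\{0,\infty\}$ and $g=g_w:=n_0\dot w$. Here $\dot w$ is a real representative of an element $w$ of the Weyl group. These points are not in $Z$: theorem 1(b) reduces this to $\Delta_j(g_w)\ne0$, which follows from lemma 1.

Let $\mathcal R\subset\mathcal K$ be the set of points whose $x$-orbit avoids $Z$. By (C), $\mathcal R$ is closed, hence compact. So a neighbourhood of the identity in $\mathcal G$ cannot move $\mathcal R$ into $Z$. Its elements commute with the $x$-flow, and therefore preserve $\mathcal R$. Since $\mathcal G$ is connected,

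$$\mathcal R\text{ is closed and }\mathcal G\text{-invariant}.\tag{17}$$

This proves that (i) and (ii) are equivalent.

For $g=1$, call a single real soliton *good* if $T\ne0$ for $X\in[0,\infty]$. Call a single breather good if $T\neq0$ on $\mathbb{CP}^1$.

**(P)** *Goodness is constant along a continuous path of labels and real vacua.*

It is an open condition by compactness. It is closed by (C), because $T\ne0$ at $X=0,\infty$. For a real soliton, the path may cross an exceptional $\lambda\neq0$ at which $E$ is continuous and $\kappa\ne0$, since (9) and (16) persist there.

### 5.2. Change of vacuum

Let $(X,g)\in\mathcal R$, and let $M=n_-^{-1}b$ be as in section 4. For the simple reflection $s_j$ put

$$\varphi_j=\frac{\Delta_j(M\dot s_j)}{\Delta_j(M)}=\pm\frac{\langle\omega_j|bf_j|\omega_j\rangle}{\langle\omega_j|b|\omega_j\rangle}.$$

From $b_x=-(e+v)b$ we obtain

$$\partial_x\varphi_j=\mp\prod_i\Delta_i(M)^{-(\alpha_i,\alpha_j)}\ne0.\tag{18}$$

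So $\varphi_j$ is strictly monotone.

Take $g=g_w$. Then $\varphi_j$ is $\exp((w\alpha_j)(\mu)x)$ times a function with finite limits at $\pm\infty$. It tends to zero at one end, and so it never vanishes. Replacing $g$ by $g\dot s_j$ leaves the $\tau_i$ with $i\neq j$ unchanged. Hence

$$(X,g_w)\in\mathcal R\text{ for one }w\quad\Longrightarrow\quad(X,g_w)\in\mathcal R\text{ for all }w.\tag{19}$$

### 5.3. Breathers

*No breather is good.* Suppose that one is. If its $\lambda$ is real, move $\lambda$ slightly off the real axis. Then keep $\lambda$ fixed and shrink $\mu$ to $0$ along its ray. By lemma 3(a) and (K1), $\lambda$ remains nonexceptional. By (P), we obtain a good breather with $\mu=0$.

For this breather, (16) says that $\ln T$ is concave in $x$. But $\ln T$ tends to $0$ at the end where $X\to0$, and to $+\infty$ at the other end. This is impossible for a concave function.

### 5.4. Real solitons

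For one soliton and $g=1$,

$$\tau_0=1+X,\qquad\tau_j=(1+X)^{a_j}\Delta_j\big(\exp(-sE/\lambda)\big),\qquad s=\frac X{1+X}.\tag{20}$$

Thus $c<0$ always gives a pole. By (10) at $z=0$, the root $\beta$ is good if and only if $-\beta$ is good.

Let $\beta$ be good. By lemma 3(c) it continues as a real root, with $\kappa\ne0$, all the way to $\lambda=0$. By (P) it remains good on the way. Choose its sign so that the limiting root is $-\gamma$, with $\gamma$ positive.

Put $X=|\lambda|\exp(-\kappa x)$ and let $\lambda\to0$, with $\epsilon=\operatorname{sgn}\lambda$. Then $\tau_0\to1$ and

$$\tau_j\to\Delta_j\big(\exp(-\epsilon\,\mathrm e^{\gamma(\mu)x}E(0))\big)=\Delta_j\big(n_0\exp(y\,e_{-\gamma})\big),\qquad y=c'\,\mathrm e^{\gamma(\mu)x}.\tag{21}$$

Here $e_{-\gamma}$ is a real root vector of $\mathfrak h$ and $c'\neq0$ is a constant. Up to exponential factors, these are the tau functions of the kink solution of $g=n_0\exp(c'e_{-\gamma})$. By (C) they have no real zeros.

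Suppose that $\gamma$ is not simple. Choose $j$ with $(\gamma,\alpha_j)=1$, and put $m=(\omega_j,\gamma)\ge1$. For this kink,

$$\varphi_j=\mathrm e^{\alpha_j(\mu)x}\,\frac{\Delta_j(n_0\exp(ye_{-\gamma})\dot s_j)}{\Delta_j(n_0\exp(ye_{-\gamma}))}.$$

The denominator equals $1$ at $y=0$. It has degree exactly $m$ in $y$, because $\Delta_j(n_0\dot s_\gamma)\ne0$. The numerator has degree at most $(s_j\omega_j,\gamma)=m-1$.

Since $\alpha_j(\mu)>0$ and $(\gamma-\alpha_j)(\mu)>0$, the function $\varphi_j$ tends to zero at both ends. This contradicts (18). Hence $\gamma=\alpha_i$ for some $i$.

In that case (21) equals $1$ for $j\ne i$. For $j=i$ it equals $1-\epsilon(\omega_i,E(0))\mathrm e^{\alpha_i(\mu)x}$, and $(\omega_i,E(0))\ne0$ by lemma 1. The absence of zeros forces $\epsilon=-\operatorname{sgn}(\omega_i,E(0))$. So there are *at most* $r$ branches of good pairs $\pm\beta$, one for each simple root, and each lies on a prescribed side of $0$.

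On the other hand, lemma 3(b) gives $r$ pairs of real roots, each with $E\to0$ at an exceptional value. By (20) they are good near that value, and by (P) they are good all the way to $0$. These $r$ branches are distinct, because by lemma 3(c) a branch has $\kappa\ne0$ at every exceptional value that it crosses.

They therefore exhaust the simple roots. This defines $\lambda_i^*$ and $J_i$, and shows that *the good solitons are exactly those with $\lambda\in J_i$ and $\beta=\pm\alpha_i$.*

If $i\ne k$ and $J_i$, $J_k$ lie on the same side of $0$, then $(\alpha_i,\alpha_k)=0$. This follows from lemma 3(b) when $\lambda_i^*=\lambda_k^*$, and from lemma 3(c) otherwise. Adjacent nodes thus have opposite signs.

### 5.5. Superposition

Assume (i). By (17), $\mathcal R$ contains the closure of the $\mathcal G$-orbit of the data. This closure contains $(0,g)$, so the kink solution is regular. It also contains each soliton or breather alone, over some $g_w$. By (19) we may take $g=1$ there. Sections 5.3 and 5.4 then give (iii).

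Conversely, assume (iii). We first show that every $A_{nm}$ is positive. Move $\lambda_n$ to the end $\lambda_i^*$ of its interval, keeping $\lambda_m$ fixed. If the two solitons have the same index $i$, let $n$ be the one nearer that end. Then $\lambda_n$ can meet $\lambda_m$ only when the roots are orthogonal. Along the way $A_{nm}$ is real, continuous and nonzero, and it tends to $1$ because $E_n\to0$. Hence $A_{nm}>0$.

Also, $\Delta_j(D_n(0))$ is the value of $\Delta_j$ in (20) at $s=1$. It is positive by goodness, so $D_n(0)\in\mathcal C$.

Let $K$ be the closure of $\mathcal C\cdot gB_+$. By (17), $\{0\}\times K\subset\mathcal R$. Consider the compact set

$$\Sigma=\big(\text{edges of }[0,\infty]^N\times\{g_wB_+\}_w\big)\ \cup\ \big(\{0,\infty\}^N\times K\big).$$

By theorem 1(b), on the first part $T$ reduces to that of a single good soliton with positive parameter. It does not vanish there, by (19). On the second part $T$ reduces to that of a kink solution in $K$, and again does not vanish. So a neighbourhood of $\Sigma$ avoids $Z$.

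Now separate the constituents by taking $X_n(x)=\exp(-\kappa_n(x-n\ell))$ and keeping $g$. For each $x$, at most one of the points $0,\ell,\dots,N\ell$ is at distance less than $\ell/2$. For large $\ell$, the whole $x$-orbit therefore stays in that neighbourhood of $\Sigma$, and so lies in $\mathcal R$.

Our data belong to the same $\mathcal G$-orbit, so (17) gives (ii). This proves theorem 2. ∎

### 5.6. Types B, C, F and G

Every other simple Lie algebra is the fixed subalgebra $\mathfrak g'=\mathfrak g^\pi$ of a diagram automorphism $\pi$ of $A_{2k-1}$, $D_k$ or $E_6$. In these cases $\pi$ fixes $e$ and $f$, and $e+zf$ is also the element $\Lambda$ of $\mathfrak g'$. The roots of $\mathfrak g'$ correspond to $\pi$-orbits of roots of $\mathfrak g$, and each orbit consists of mutually orthogonal roots. An element of $\mathfrak g'$ is regular semisimple in $\mathfrak g'$ exactly when it is so in $\mathfrak g$.

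Take $\mu$, $g$ and the $H_a$ invariant under $\pi$. A soliton of $\mathfrak g'$ is an orbit of solitons of $\mathfrak g$ with common $\lambda$ and $c$. Its vertex operator is the sum of (7) over the orbit. Data are admissible if the resulting labels for $\mathfrak g$ are.

Since the $\tau_j$ do not depend on the order of the labels, $v$ is $\pi$-invariant. It solves the hierarchy of $\mathfrak g'$, because $U(v)$ for $\mathfrak g'$ also serves for $\mathfrak g$. Finally, $\lambda^*_{\pi(i)}=\lambda_i^*$. *The solutions (14) and the criterion of theorem 2 therefore hold for every simple Lie algebra,* with one interval $J_i$ for each of its simple roots.

### 5.7. Examples

**Table-top solitons.** As $\lambda\to0$ in $J_i$, (21) shows that one front of the soliton tends to the kink

$$v=\mu-\alpha_i\,\partial_x\ln\big(1+c\,\mathrm e^{\alpha_i(\mu)x}\big),\qquad c>0,$$

which joins $\mu$ to $s_i\mu$. The soliton itself returns to $\mu$, so it develops an arbitrarily wide plateau near $s_i\mu$. Each node of the Dynkin diagram thus has its own table-top soliton. By theorem 2, each of these kinks can be combined with any collection of regular solitons.

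**Collisions.** Take $g=1$ and a flow for which the soliton velocities are distinct. In the frame of soliton $n$, every other $X_m$ tends to $0$ or $\infty$ as $t\to\pm\infty$. By theorem 1(b), the limit is (20) with $X_n$ multiplied by the $A_{nm}$ of those $m$ for which $X_m\to\infty$. Collisions are therefore elastic, with pairwise phase shifts $\pm\ln A_{nm}$.

**Type A.** Let $\mu=\operatorname{diag}(\mu_1>\dots>\mu_{r+1})$ and $p(k)=\prod(k-\mu_i)$, and normalize $f$ so that $\det(k-\Omega)=p(k)-z$. A soliton is a pair $k\ne l$ with $p(k)=p(l)=\lambda$, and $D=(\Omega-k)(\Omega-l)^{-1}$. Formula (15) takes the familiar form, with

$$b_j=\prod_{i\le j}\frac{\mu_i-k}{\mu_i-l},\qquad A_{12}=\frac{(k_1-k_2)(l_1-l_2)}{(k_1-l_2)(l_1-k_2)}.$$

The $i$-th regular family has $k,l\in(\mu_{i+1},\mu_i)$, and $\lambda_i^*$ is the critical value of $p$ on that interval.

For $sl_2$ we have $l=-k$ and recover the solutions of [1], with the known regular range $0<|k|<\mu$. For conjugate wave numbers, $A_{12}=-(\operatorname{Im}k/\operatorname{Re}k)^2<0$, so $\tau_0$ changes sign. The breathers and wobbles of [1] therefore have poles at every time, as the spectral theory of [7] also implies.

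**Rank two.** For $A_2$, $B_2$ and $G_2$, the quantity $(\Omega,\Omega)=(\mu,\mu)$ does not depend on $z$. For $\lambda$ between the two exceptional values, $\Omega(\lambda)$ is thus conjugate to a point of the circle through $\mu$ in the real Cartan plane. The two regular families correspond to the two arcs that join $\mu$ to the walls of its Weyl chamber.

## 6. Concluding remarks

The deformed vertex operator of [1] extends to every simple Lie algebra and every constant vacuum. The resulting solutions are given by (13) and (14), and their interactions by the single formula (11). Over a real regular vacuum, the regular solitons form exactly $r$ families, indexed by the simple roots. They superpose freely, and no breather is regular.

Theorem 2 reduces the regularity of a solution with kinks to that of its pure kink part. The latter is the finite-dimensional condition that $\Delta_j(\exp(-x(e+\mu))g)\neq0$ for all $j$ and all real $x$. It is of the kind studied for the open Toda lattice in [18], and we have not analysed it further.

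We have also not treated twisted affine algebras, multiple poles, non-orthogonal roots at a common $\lambda$, or the classification over vacua on the walls of the Weyl chamber.

## Appendix. The exceptional values

Conjugation by $a^\rho$ shows that an invariant polynomial of degree $d$, evaluated at $\Omega(z)$, is homogeneous of degree $d$ when $\mu$ has weight $1$ and $z$ has weight $h$. The discriminant has degree $rh$ and does not vanish at $e+f$. It is therefore a polynomial of degree $r$ in $z$.

A root is called *real* if its root space is spanned by a real vector. The *inner* side of a real $\lambda^*\ne0$ is the side facing $0$.

**Lemma 3.** *Let $\mu$ be real and regular.*

*(a) All zeros of the discriminant of $\Omega(z)$ are real and nonzero.*

*(b) At a zero $\lambda^*$ of multiplicity $m$, exactly $m$ pairs of roots $\pm\gamma_a$ have $\kappa\to0$. These pairs are mutually orthogonal and real on the inner side, and their root vectors (5) tend to $0$.*

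*(c) A root that is real on the outer side is orthogonal to every $\gamma_a$. It continues analytically through $\lambda^*$ as a real root, with $\kappa\ne0$ and $E$ continuous.*

*Proof.* The Gram matrix of the basis (K2) of $\mathfrak t(z)$ consists of invariants of degree at most $2h-2$. It is therefore linear in $z$, say $\Gamma(z)=\Gamma_0+z\eta$. The matrix $\Gamma_0$ is positive definite, because $\Omega(0)$ is conjugate to $\mu$ over $\mathbb R$.

In a suitable real basis, $\Gamma(z)=\operatorname{diag}(1-z/\lambda_a^*)$. This proves (a). It also shows that $\ker\Gamma(\lambda^*)$ has dimension $m$, and that $\eta$ is definite on this kernel. Moreover, $\Gamma$ gains $m$ negative eigenvalues when $\lambda$ crosses $\lambda^*$ outwards.

Write the Jordan decomposition as $\Omega(\lambda^*)=S+\sum p_a$. The centralizer of $S$ is $\mathfrak l=\mathfrak z\oplus\bigoplus\mathfrak l_a$, with centre $\mathfrak z$ and simple ideals $\mathfrak l_a$, and $p_a$ is regular nilpotent in $\mathfrak l_a$. The kernel of $\Gamma(\lambda^*)$ is the sum of the centralizers of the $p_a$ in the $\mathfrak l_a$.

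Let $q_a$ be the highest root vector of $\mathfrak l_a$ for the Borel subalgebra containing $p_a$. It lies in this kernel. Write $q_a=[p_a,y_a]=[\Omega(\lambda^*),y_a]$, where $y_a\in\mathfrak l_a$ has principal degree one less than $q_a$.

Extend $q_a$ to $H_a(z)\in\mathfrak t(z)$ with constant coordinates in the basis (K2). Differentiating $[\Omega,H_a]=0$ gives $(\partial_zH_a,q_b)=(f,[q_a,y_b])$ at $\lambda^*$. Hence

$$\eta(q_a,q_b)=\big(f,[q_a,y_b]+[q_b,y_a]\big).$$

This vanishes unless $a=b$ and $\mathfrak l_a\cong sl_2$. Now $\bar q_a$ is a multiple of some $q_b$, and definiteness gives $\eta(q_a,\bar q_a)\ne0$. So each $\mathfrak l_a$ is a real $sl_2$, and there are $m$ of them.

The map $\operatorname{ad}\Omega(\lambda^*)$ is invertible on $\mathfrak l^\perp$. By the implicit function theorem, a real analytic conjugation near $\lambda^*$ brings $\Omega(\lambda)$ to the form $S(\lambda)+\sum p_a(\lambda)$, with $S(\lambda)\in\mathfrak z$ and $p_a(\lambda)\in\mathfrak l_a$. The roots $\pm\gamma_a$ of $\mathfrak l_a$ have $\kappa^2=2(p_a,p_a)$.

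These $m$ functions vanish at $\lambda^*$, and the discriminant vanishes there to order $m$. So each has a simple zero. The gain of $m$ negative eigenvalues forces each to be positive on the inner side and negative on the outer side. Thus $\gamma_a$ is real on the inner side, while $\bar\gamma_a=-\gamma_a$ on the outer side.

By lemma 1, $(f,\cdot)$ does not vanish on any limit of root lines. Hence (5) gives $E\to0$ when $\kappa\to0$. This proves (b).

A root $\beta$ that is real on the outer side satisfies $(\beta,\gamma_a)=(\bar\beta,\bar\gamma_a)=-(\beta,\gamma_a)$, so it is orthogonal to every $\gamma_a$. Its root space then commutes with every $\mathfrak l_a$. It is one of the one-dimensional weight spaces of $\mathfrak z$ in their common centralizer, so in the conjugated frame it is a fixed real line.

Its eigenvalue $\kappa=\beta(S(\lambda))$ is nonzero at $\lambda^*$, since $\beta$ is not a root of $\mathfrak l$. Lemma 1 again shows that the normalization (5) is continuous. This proves (c). ∎
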